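\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bW}{\mathbf{W}^{(n)}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Hol}{C^{0,\alpha\text{-H\"ol}}}

\begin{document}
\title{A second moment proof of Donsker's theorem for rough paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The invariance principle of Breuillard, Friz and Huesmann in H\"older rough
path topology is derived from the classical central limit theorem and Doob's
maximal inequality. The argument also yields the necessary and sufficient tail
condition, for every H\"older exponent below $1/2$ and every level of the lift.
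\end{abstract}

\maketitle

\section{Introduction}

Let $\xi,\xi_1,\xi_2,\dots$ be independent, identically distributed random
vectors in $\R^d$, centered and with identity covariance, and put
\[
W^{(n)}_t=n^{-1/2}\bigl(\xi_1+\dots+\xi_{[nt]}+(nt-[nt])\,\xi_{[nt]+1}\bigr),
\qquad 0\le t\le 1 .
\]
By Donsker's theorem, $W^{(n)}$ converges weakly to a standard Brownian motion
$B$; we write $W^{(n)}\implies B$. Lamperti \cite{Lamperti} obtained the
convergence in $\alpha$-H\"older topology when $\E|\xi|^{2p}<\infty$ and
$\alpha<(p-1)/(2p)$. For $d=1$ and $0<\alpha<1/2$, Ra\v{c}kauskas and Suquet
\cite{RS} showed that the exact condition is
\begin{equation}\label{tail}
\lim_{t\to\infty}t^{q}\,\P(|\xi|>t)=0,\qquad\text{where } q=\frac{2}{1-2\alpha}.
\end{equation}

To pass to the limit in differential equations driven by $W^{(n)}$, one also
has to follow its iterated integrals. Those of order at most $N$ form a path
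$S_N(W^{(n)})$ in the free nilpotent group $G^N(\R^d)$. Let $\|\cdot\|$ be the
Carnot--Carath\'eodory norm on this group and $\rho(g,g')=\|g^{-1}g'\|$ the
corresponding metric. For paths issued from the unit element, set
$\bx_{s,t}=\bx_s^{-1}\bx_t$ and
\[
\rho_\alpha(\bx,\by)=\sup_{0\le s<t\le1}
\frac{\rho(\bx_{s,t},\by_{s,t})}{(t-s)^\alpha}.
\]
The closure of the lifts of smooth paths for this metric is a Polish space,
$\Hol([0,1],G^N(\R^d))$. When $N=[1/\alpha]$, its elements are the
\textit{geometric $\alpha$-H\"older rough paths}. It contains the lifts of
Lipschitz paths and, almost surely for $\alpha<1/2$, the Stratonovich lift
$S_N(B)$. The process $\bB=S_2(B)$ is called \textit{enhanced Brownian motion}.
See \cite{FV} for this background.

Breuillard, Friz and Huesmann \cite[Theorem 1]{BFH} proved that
$S_2(W^{(n)})\implies\bB$ if $\E|\xi|^{2p}<\infty$ with $p\ge4$ and
$1/3<\alpha<(p^*-1)/(2p^*)$, where $p^*=2[p/2]$. We give an elementary proof of
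their theorem, in the following stronger form.

\begin{theorem}\label{main}
Let $0<\alpha<1/2$ and assume \eqref{tail}. Then
\[
S_2(W^{(n)})\implies\bB\quad\text{in }\Hol\bigl([0,1],G^2(\R^d)\bigr).
\]
In particular, this holds if $\E|\xi|^{2p}<\infty$ for a real number $p>1$ and
$\alpha\le(p-1)/(2p)$.
\end{theorem}

Indeed, $\alpha\le(p-1)/(2p)$ means $q\le2p$, and $\E|\xi|^q<\infty$ implies
\eqref{tail}. As $p^*\le p$, the whole range of \cite{BFH} is covered.

The proof in \cite{BFH} combines the central limit theorem on nilpotent groups,
a computation of high moments by means of polynomials on the group, and
Kolmogorov's criterion. The shortest alternative known to us obtains the high
moments from two applications of Burkholder's inequality, again applies
Kolmogorov's criterion, and identifies the limit by the Kurtz--Protter theorem
on convergence of stochastic integrals \cite{KP}; compare \cite{Kelly,CFKMZ}.

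None of these tools is needed below, and no moment of order higher than two is
computed. The idea is that a walk with small steps can travel a distance
$2\ell\lambda$ only by travelling a distance $\lambda$ on $\ell$ successive,
independent occasions. Doob's bound for one such occasion can therefore be
raised to the power $\ell$. For a fixed large $\ell$, this is small enough for
a plain union bound over dyadic time intervals, without chaining. The
hypothesis \eqref{tail} serves only to make the steps small.

The restarting argument is a classical one of Kahane \cite{Kahane} and
Hoffmann-J\o rgensen \cite{HJ}; it was carried over to semigroups with an
invariant metric in \cite{KR,Khare}. Successive exit times were used to bound
$p$-variation by Manstavi\v{c}ius \cite{Man} and then by Chevyrev
\cite{Chevyrev}, whose invariance principle in $p$-variation rough path
topology needs only second moments. To identify the limit we use the familiar
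approximation of a quadratic form by one that is constant on blocks. Our
contribution is to observe that these two devices suffice for the H\"older
theorem, and give it in sharp form.

The tightness argument is insensitive to the level of the lift. This leads to a
second result, which is not used in the proof of the first.

\begin{theorem}\label{allN}
Let $N\ge1$ and $0<\alpha<1/2$. Then $S_N(W^{(n)})\implies S_N(B)$ in
$\Hol([0,1],G^N(\R^d))$ if and only if \eqref{tail} holds.
\end{theorem}

Taking $\alpha=(p-1)/(2p)$ and $N=[1/\alpha]$ gives convergence in a rough path
topology for every $p>1$, including the range $1<p<4$ left open in \cite{BFH}.
B\'enard and Breuillard \cite[Theorem 1.7]{BB} treat general nilpotent groups
and biased walks, under moment assumptions that grow with the step of the group.
We have not found the sharp condition for $N\ge2$ in the literature.

The applications in \cite{BFH} now follow under \eqref{tail}, by the continuity
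theorems of rough path theory \cite[Chapters 10 and 17]{FV}. For instance:

\begin{corollary}
Assume \eqref{tail}, let $N=[1/\alpha]$, and let $V=(V_1,\dots,V_d)$ be vector
fields on $\R^e$, bounded together with their derivatives up to order $N+1$.
The solutions of $dY^n=V(Y^n)\,dW^{(n)}$, $Y^n_0=y_0$, converge weakly in
$\alpha$-H\"older topology to the solution of $dY=V(Y)\circ dB$, $Y_0=y_0$.
\end{corollary}

\section{The lifted walk as a random walk on a group}

In exponential coordinates, $G^2(\R^d)$ consists of pairs $(x,a)$ of a vector
and an antisymmetric matrix, with product
\[
(x,a)(y,a')=(x+y,\;a+a'+x\wedge y),\qquad
x\wedge y=\tfrac12(x\otimes y-y\otimes x),
\]
and dilations $\delta_c(x,a)=(cx,c^2a)$. Matrices carry the Euclidean norm, so
that $|x\wedge y|\le|x||y|$. We have $\bB_t=(B_t,\int_0^tB\wedge dB)$, and the
integral may be read in It\^o's sense because the Stratonovich correction is
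symmetric. The metric $\rho$ is left invariant, induces the usual topology and
has compact closed balls. Moreover \cite[Chapter 7]{FV},
\begin{equation}\label{norm}
\|\delta_cg\|=c\|g\|,\qquad\|(x,0)\|=|x|,\qquad
\|(x,a)\|^2\le C_0\,(|x|^2+|a|).
\end{equation}

Let $(g_t)_{t\ge0}$ be the lift of the unscaled polygonal walk: $g_0=1$ and
$g_{k+u}=g_k\,(u\xi_{k+1},0)$ for integers $k\ge0$ and $0\le u\le1$. Then
$\bW:=S_2(W^{(n)})$ is given by $\bW_t=\delta_{n^{-1/2}}g_{nt}$, and
\[
g_k=(Z_k,A_k),\qquad Z_k=\sum_{i\le k}\xi_i,\qquad
A_k=\sum_{i<j\le k}\xi_i\wedge\xi_j .
\]
The path $g$ has speed $|\xi_{k+1}|$ on $[k,k+1]$. For an integer $j$, the
restarted path $(g_j^{-1}g_{j+t})_{t\ge0}$ is the copy of $g$ built from
$\xi_{j+1},\xi_{j+2},\dots$. The variables $\xi_i\wedge\xi_j$, $i<j$, are
orthogonal in $L^2$, since among two different pairs some index occurs only
once. Hence, for every finite set $\Pi$ of pairs $i<j$,
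\begin{equation}\label{orth}
\E\Bigl|\sum_{(i,j)\in\Pi}\xi_i\wedge\xi_j\Bigr|^2\le d^2\,\#\Pi .
\end{equation}

We shall use the standard H\"older form of the Arzel\`a--Ascoli criterion, whose
proof we recall for completeness. Put
\[
\omega(\bx,h)=\sup_{0<t-s\le h}\frac{\rho(\bx_s,\bx_t)}{(t-s)^\alpha}.
\]
This function of $\bx$ is $1$-Lipschitz for $\rho_\alpha$. It decreases to $0$
with $h$ for lifts of smooth paths, and therefore for every $\bx\in\Hol$.

\begin{lemma}\label{AA}
Random elements $\bx^n$ of $\Hol$ form a tight sequence if, for every
$\varepsilon>0$,
$\lim_{h\to0}\limsup_n\P(\omega(\bx^n,h)>\varepsilon)=0$.
\end{lemma}

\begin{proof}
By the preceding remark, $\limsup_n$ can be replaced by $\sup_n$. Given
$\varepsilon>0$, we can thus choose $h_1,h_2,\ldots>0$ so that each $\bx^n$
lies with probability at least $1-\varepsilon$ in the closed set
$K=\{\bx:\omega(\bx,h_r)\le1/r\text{ for all }r\ge1\}$. By Arzel\`a--Ascoli,
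any sequence in $K$ has a subsequence that converges uniformly, together with
its increments. That subsequence is Cauchy for $\rho_\alpha$, because
$\rho_\alpha(\bx,\by)\le2/r+h_r^{-\alpha}\sup_{s<t}\rho(\bx_{s,t},\by_{s,t})$
on $K$. So $K$ is compact.
\end{proof}

\section{Proof of Theorem \protect\ref{main}}

A law on $\Hol$ is determined by its finite-dimensional distributions at
rational times. By Prokhorov's theorem, it is enough to prove their convergence
and tightness.

\medskip
\underline{Step 1:} (Finite-dimensional distributions) Fix finitely many
rational times $t\in[0,1]$, and let $m$ be a common denominator. Divide
$\{1,\dots,n\}$ into the $m$ blocks $\{i:(r-1)n/m<i\le rn/m\}$, and let $Y_r$
be the sum of $n^{-1/2}\xi_i$ over the $r$-th block. Then
\begin{equation}\label{blocks}
\delta_{n^{-1/2}}g_{[nt]}
=\Bigl(\sum_{r\le mt}Y_r,\ \sum_{r<r'\le mt}Y_r\wedge Y_{r'}+R_t\Bigr),
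\end{equation}
where $nR_t$ is the sum of $\xi_i\wedge\xi_j$ over the pairs $i<j\le nt$ that
lie in a common block. There are at most $n^2/m$ such pairs, so \eqref{orth}
gives $\E|R_t|^2\le d^2/m$ for all $n$.

As $n\to\infty$, the central limit theorem shows that the independent vectors
$Y_1,\dots,Y_m$ converge jointly in law to the increments
$B_{r/m}-B_{(r-1)/m}$. Without $R_t$, the right side of \eqref{blocks}
therefore converges in law, jointly in $t$, to
\[
\Bigl(B_t,\ \sum_{r\le mt}B_{(r-1)/m}\wedge(B_{r/m}-B_{(r-1)/m})\Bigr).
\]
These Riemann sums tend to $\bB_t$ in $L^2$ as $m\to\infty$. Since $R_t\to0$ in
$L^2$ as $m\to\infty$, uniformly in $n$, the left side of \eqref{blocks}
converges in law to $\bB_t$, jointly in $t$ \cite[Theorem 3.2]{Billingsley}.
Its distance from $\bW_t$ is at most $n^{-1/2}|\xi_{[nt]+1}|$, which tends to
$0$ in probability.

\medskip
\underline{Step 2:} (Tightness) In Step 3 we find a constant $C=C(d)$ such
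that, for all integers $k\ge1$, $\ell\ge0$ and all $\lambda>0$,
\begin{equation}\tag{$*$}\label{star}
\P\Bigl(\sup_{t\le k}\|g_t\|>2\ell\lambda,\ \max_{i\le k}|\xi_i|\le\lambda\Bigr)
\le\Bigl(\frac{Ck}{\lambda^2}\Bigr)^{\ell}.
\end{equation}
Fix an integer $\ell\ge q$, so that $\ell(1-2\alpha)\ge2$. Let $\eta>0$,
$0<h\le1/4$ and $b=\eta n^{1/2-\alpha}=\eta n^{1/q}$. A \textit{window} is an
interval $[j,j+2k]$, where $k<2hn$ is a power of $2$ and $0\le j<n$ is a
multiple of $k$. All windows lie in $[0,2n]$. Call a window \textit{bad} if all
the steps in it have length at most $bk^\alpha$ and yet
$\rho(g_j,g_t)>2\ell bk^\alpha$ for some $t$ in it. By \eqref{star}, this has
probability at most
\[
\Bigl(\frac{2Ck}{b^2k^{2\alpha}}\Bigr)^{\ell}
=\Bigl(\frac{2C}{\eta^2}\Bigr)^{\ell}\Bigl(\frac kn\Bigr)^{\ell(1-2\alpha)}
\le\Bigl(\frac{2C}{\eta^2}\Bigr)^{\ell}\Bigl(\frac kn\Bigr)^{2}.
\]
There are at most $2n/k$ windows for each $k$, and the values of $k$ add up to
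less than $4hn$. So the probability that some window is bad is at most
$8h(2C/\eta^2)^\ell$.

Suppose that no window is bad and that $|\xi_i|\le b$ for all $i\le2n$. Let
$0\le s<t\le n$ with $t-s\le hn$. If $t-s\le1$, then
$\rho(g_s,g_t)\le b(t-s)\le b(t-s)^\alpha$. Otherwise take the power of $2$
with $k/2<t-s\le k$. Both $s$ and $t$ lie in the window $[j,j+2k]$ with
$j=k[s/k]$, and so
\[
\rho(g_s,g_t)\le4\ell bk^\alpha\le8\ell b\,(t-s)^\alpha .
\]
After rescaling, this reads $\omega(\bW,h)\le8\ell\eta$. We have proved that
\[
\P\bigl(\omega(\bW,h)>8\ell\eta\bigr)
\le2n\,\P\bigl(|\xi|>\eta n^{1/q}\bigr)+8h\,(2C/\eta^2)^\ell .
\]
The first term tends to $0$ as $n\to\infty$ by \eqref{tail}, and the second
tends to $0$ with $h$. Since $\eta$ is arbitrary, Lemma \ref{AA} gives
tightness.

\medskip
\underline{Step 3:} (Proof of \eqref{star}) Let $\tau$ be the first integer $j$
with $\|g_j\|>\lambda$. Both $Z_j$ and $A_j$ are martingales, so
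$|Z_j|^2+|A_j|$ is a nonnegative submartingale. By \eqref{orth}, its mean at
time $k$ is at most $2dk$. Doob's maximal inequality and \eqref{norm} give,
with $C=2dC_0$,
\begin{equation}\label{exit}
\P(\tau\le k)\le Ck/\lambda^2 .
\end{equation}

Denote the left side of \eqref{star} by $u_\ell(k)$. We argue by induction on
$\ell$, for all $k$ at once; the case $\ell=0$ is trivial. If the first $k$
steps have length at most $\lambda$, then $\|g_t\|\le2\lambda$ for
$t\le\min(\tau,k)$. If in addition $\|g_t\|>2(\ell+1)\lambda$ for some
$t\le k$, it follows that $\tau<t$ and $\rho(g_\tau,g_t)>2\ell\lambda$. The
path restarted at time $j$ is independent of the event $\{\tau=j\}$, whence
\[
u_{\ell+1}(k)\le\sum_{j<k}\P(\tau=j)\,u_\ell(k-j)
\le\P(\tau\le k)\Bigl(\frac{Ck}{\lambda^2}\Bigr)^{\ell}
\le\Bigl(\frac{Ck}{\lambda^2}\Bigr)^{\ell+1}.
\]
This proves \eqref{star}, and with it Theorem \ref{main}. \qed

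\section{Extension to all levels}

Now let $g$ be the lift of the unscaled walk to $G^N(\R^d)$, so that
$g_{k+u}=g_ke^{u\xi_{k+1}}$, and write $\bW=S_N(W^{(n)})$. The metric $\rho$ is
still left invariant and homogeneous, with compact closed balls and
$\|e^v\|=|v|$ for $v\in\R^d$. Thus Lemma \ref{AA}, Step 2 and the induction in
Step 3 are unchanged. Only \eqref{exit} and Step 1 used the explicit form of
the area. For the former we use a test function, as is customary in diffusion
approximation; for the latter we now quote a known result.

\begin{proof}[Proof of Theorem \ref{allN}]
Choose a smooth $f:G^N(\R^d)\to[0,1]$ with $f(1)=0$ and $f(g)=1$ for
$\|g\|\ge1$. Let $X_1,\dots,X_d$ be the left invariant vector fields given by
the standard basis of $\R^d$. The functions $X_iX_jf$ have compact support, so
Taylor's formula for $u\mapsto f(ge^{uv})$ gives
\[
f(ge^v)\le f(g)+\sum_{i}v^iX_if(g)+C'|v|^2
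\]
with $C'$ independent of $g$ and $v$. For $v=\xi/\lambda$ the middle term has
mean zero. Hence $f(\delta_{1/\lambda}g_j)-Cj/\lambda^2$ is a supermartingale,
where $C=dC'$. Stopping it at $\min(\tau,k)$ yields \eqref{exit}. Under
\eqref{tail}, the sequence $\bW$ is therefore tight.

The central limit theorem on $G^N(\R^d)$ states that, for centered $\xi$ with
identity covariance,
$\delta_{k^{-1/2}}(e^{\xi_1}\cdots e^{\xi_k})\implies S_N(B)_1$; see
\cite{SV,CR} or \cite[Theorem 1.1]{BB}. The processes $(g_k)$ and $S_N(B)$ have
independent stationary increments, and $S_N(B)_t$ has the law of
$\delta_{\sqrt t}\,S_N(B)_1$. So the finite-dimensional distributions of
$\delta_{n^{-1/2}}g_{[nt]}$ converge to those of $S_N(B)$. As at the end of
Step 1, the same is true of $\bW$, and \eqref{tail} is sufficient.

Conversely, assume $\bW\implies S_N(B)$. For $n\ge1/h$ we have
$n^{-1/q}\max_{i\le n}|\xi_i|\le\omega(\bW,h)$. Since $\omega(\cdot,h)$ is
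continuous,
\[
\limsup_n\P\Bigl(\max_{i\le n}|\xi_i|>n^{1/q}\Bigr)
\le\P\bigl(\omega(S_N(B),h)\ge1\bigr),
\]
and the right side tends to $0$ with $h$. By independence,
$(1-\P(|\xi|>n^{1/q}))^n\to1$, that is, $n\P(|\xi|>n^{1/q})\to0$. This is
\eqref{tail}, by monotonicity of the tail.
\end{proof}

\begin{remark}
Section 3 also applies to i.i.d.\ steps $\gamma_i=(\xi_i,a_i)$ in $G^2(\R^d)$,
joined by measurably chosen geodesics, provided
$t^q\,\P(\|\gamma_1\|>t)\to0$. In that case $\E|a_1|<\infty$ and
$g_k=(Z_k,A_k+a_1+\dots+a_k)$. In Steps 2 and 3 one replaces $|\xi_i|$ by
$\|\gamma_i\|$ and adds $\sum_{i\le j}|a_i|$ to the submartingale. In Step 1
the law of large numbers adds $t\,\E a_1$ to the area. The limit is thus $\bB$
exactly when $\E a_1=0$. With this included in the centering assumption, we
recover the group-valued statement \cite[Theorem 3]{BFH} as well.
\end{remark}

\end{document}
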